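\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\renewcommand{\bar}{\overline}
\newcommand{\cl}[1]{\langle#1\rangle}
\newcommand{\tup}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Isomorphism Testing for Graphs of Bounded Rank Width:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Grohe and
  Schweitzer that the isomorphisms between two graphs of bounded rank
  width can be computed in polynomial time. The proof uses elementary
  linear algebra and reachability in directed graphs. It also shows
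  that the Weisfeiler-Leman algorithm of dimension $3k+2$ identifies
  all graphs of rank width at most $k$.
\end{abstract}

\section{Introduction}

A graph has rank width at most $k$ if its vertex set can be split
recursively, down to single vertices, so that the adjacency matrix
between each part and the rest of the graph has rank at most $k$ over
$\mathbb F_2$. The notion is due to Oum and Seymour~\cite{oumsey06},
who showed that it is bounded on the same graph classes as clique
width. Grohe and Schweitzer~\cite{grosch15} proved that, for each
fixed $k$, the set of all isomorphisms between two graphs of rank
width at most $k$ can be computed in polynomial time. We give a new
proof of this result (Theorem~\ref{theo:main}).

The original proof builds a canonical decomposition from tangles and
then processes it with permutation group algorithms. Grohe and
Neuen~\cite{groneu23} found a much simpler route: they showed that the
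Weisfeiler-Leman algorithm of dimension $3k+4$ identifies every graph
of rank width at most $k$. By refining their argument, Levet, Rombach,
and Sieger~\cite{levromsie24} lowered the dimension to $3k+3$, and
Kalampakas~\cite{kal26} lowered it to $3k+1$. These proofs make a cut
of low rank behave like a separator. They individualise a row basis
and a column basis of the cut, run colour refinement, and show that
complementing the edges between suitable colour classes (a ``flip'')
disconnects the two sides. Spoiler then follows a pair of
nonisomorphic components down the decomposition in a pebble game. The
laborious part is the step from a node to a child. The node and its
two children come with three stable colourings, three flips, and three
partitions into components, and these must be reconciled with each
other and across the two graphs.

We keep the algorithm of Grohe and Neuen and replace its analysis. We
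do not try to disconnect anything. The two bases of a cut predict, by
a linear formula, whether a vertex $x$ is adjacent to a vertex $y$,
and we draw an arc from $x$ to $y$ if the prediction is wrong. The
\emph{closure} of $x$ consists of everything reachable from $x$ and
the row basis. Closures overlap, but they have two properties that
make an induction easy. First, the closure of a vertex in a part of
the decomposition inherits a decomposition of the same width
(Lemma~\ref{lem:inherit}). So each step of the induction can start
afresh with a single closure. Second, and this is the key observation,
one side of a cut is determined up to isomorphism by the multiset of
the isomorphism classes of the closures of its vertices
(Lemma~\ref{lem:assemble}). The reason is that for two vertices with
different closures, comparing the \emph{sizes} of the closures reveals
a direction in which the prediction is right. As a result, we need no
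existence proof for flips, no analysis of colour refinement under
flips, and no comparison of component partitions.

Several ingredients are borrowed, although we prove everything we
use. Our bases are the split pairs of \cite{groneu23},
Lemma~\ref{lem:bases} is essentially Lemma~4.2 of that paper, and we
count blocks in Lemma~\ref{lem:assemble} as components are counted
there. The description of cuts of low rank by reachability in a
directed graph is due to Boja\'nczyk, Pilipczuk, Przybyszewski,
Soko{\l}owski, and Stamoulis~\cite{bojpil+25}. Oum and
Soko{\l}owski~\cite{oumsok26} give such a description for arbitrary
connectivity functions, and for minimum cuts in networks the idea goes
back to Picard and Queyranne~\cite{picque80}. Branched sets and
uncrossing arguments like Lemma~\ref{lem:inherit} are familiar from
the theory of branch width (see, for example, \cite{oumsey07}).

Section~\ref{sec:prelim} defines rank width and describes the
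algorithm. Section~\ref{sec:closed} contains the linear algebra, and
Section~\ref{sec:combine} gives two ways of combining
isomorphisms. The induction is carried out in
Section~\ref{sec:induction}. In Section~\ref{sec:iso} we pass from
deciding isomorphism to computing all isomorphisms.

\section{Cut Rank, Branched Sets, and Types}
\label{sec:prelim}

Graphs are finite, nonempty, simple, and undirected. Their vertices
may be coloured, and isomorphisms preserve colours. The graphs $G$ and
$G'$ have vertex sets $V$ and $V'$ and adjacency matrices $M$ and $M'$
over $\mathbb F_2$. We write $M_{X,Y}$ for the submatrix with rows $X$
and columns $Y$, and $\bar X$ for $V\setminus X$. A \emph{partial
  isomorphism} is an isomorphism between induced subgraphs.

The \emph{cut rank} of $X\subseteq V$ is
$\rho(X):=\rk(M_{X,\bar X})$. A nonempty set $X$ is
\emph{$k$-branched} if $\rho(X)\le k$ and either $|X|=1$ or $X$ is the
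disjoint union of two $k$-branched sets. The graph $G$ has \emph{rank
  width} at most $k$ if $V$ is $k$-branched. (This is the usual
definition by cubic trees, with the tree rooted in the middle of an
edge.) Rank width does not depend on the colours.

\subsection{Computing Types}

Fix two \emph{input graphs} with at most $n$ vertices each, and an
integer $\ell\ge1$. We consider the tuples of at most $\ell$ vertices
taken from one input graph. Each graph has its own empty tuple, and
juxtaposition denotes concatenation. Let $\equiv$ be the coarsest
equivalence relation on these tuples such that $\tup v\equiv\tup w$
implies the following.
\begin{enumerate}[label=(E.\arabic*),leftmargin=3.5em]
\item\label{e1} The tuples have the same length, and $v_i\mapsto w_i$
  is a well-defined partial isomorphism.
\item\label{e2} $(v_{i_1},\ldots,v_{i_m})\equiv(w_{i_1},\ldots,w_{i_m})$
  for all $m\le\ell$ and all indices $i_1,\ldots,i_m$.
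\item\label{e3} If the length is less than $\ell$, there is a
  bijection $\pi$ from the vertex set of the graph of $\tup v$ to that
  of the graph of $\tup w$ such that $\tup vx\equiv\tup w\pi(x)$ for
  all $x$.
\end{enumerate}
The classes of $\equiv$ are called \emph{types}.

To see that $\equiv$ exists and to compute it, start with the
equivalence relation defined by \ref{e1}. In each round, keep two
tuples equivalent only if they satisfy \ref{e2} and \ref{e3} with
respect to the current relation. Checking \ref{e3} amounts to
comparing two multisets of classes. Every round yields an equivalence
relation that contains all equivalence relations satisfying
\ref{e1}--\ref{e3}, so the process stabilises at $\equiv$. The number
of rounds is at most the number of tuples. For fixed $\ell$, the
running time is therefore $n^{O(\ell)}$.

The two empty tuples are equivalent precisely if the
$(\ell-1)$-dimensional Weisfeiler-Leman algorithm fails to distinguish
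the input graphs~\cite{caifurimm92,hel96}. We use this fact only to
compare our bound with earlier ones.

\section{Closed Sets}
\label{sec:closed}

A \emph{base} of $G$ is a pair $p=(A,B)$ of disjoint ordered sets of
vertices such that $|A|=|B|$ and $M_{A,B}$ is invertible. We allow
$A=B=\emptyset$, and we also view $p$ as the tuple that lists first
$A$ and then $B$. The bases $p'$, $p_i$, $p_i'$ always have the parts
$(A',B')$, $(A_i,B_i)$, $(A_i',B_i')$. For $x,y\in V$, let
\[
  \hat p(x,y):=M_{x,B}\,M_{A,B}^{-1}\,M_{A,y}\in\mathbb F_2,
\]
which is $0$ for the empty base. We draw an \emph{arc} $x\to_p y$ if
$M_{x,y}\neq\hat p(x,y)$. A partial isomorphism that maps $pxy$ to
$p'x'y'$ preserves both sides of this inequality, so that $x\to_py$ if
and only if $x'\to_{p'}y'$.

A set $X$ is \emph{$p$-closed} if $A\subseteq X\subseteq\bar B$ and no
arc leaves $X$. The second condition says that
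\begin{equation}\label{eq:closed}
  M_{X,\bar X}=M_{X,B}\,M_{A,B}^{-1}\,M_{A,\bar X}.
\end{equation}
For $y\in B$ we have $\hat p(x,y)=M_{x,y}$, so no arc ends in $B$.
Hence for every $x\in\bar B$ there is a least $p$-closed set
containing $x$, namely the set of vertices reachable along arcs from
$A\cup\{x\}$. We call it the \emph{closure} of $x$ and denote it by
$\cl x_p$. For the empty base, the closures are the connected
components of $G$.

\begin{lem}\label{lem:rank}
  Let $p$ be a base and $A\subseteq X\subseteq\bar B$. Then $X$ is
  $p$-closed if and only if $\rho(X)=|A|$. In this case, the columns
  in $B$ span all columns of $M_{X,\bar X}$.
\end{lem}

\begin{proof}
  As $M_{A,B}$ is invertible, the rows of $M_{X,\bar X}$ in $A$ are
  independent, and so are the columns in $B$. If \eqref{eq:closed}
  holds, then these columns span all others, and $\rho(X)=|B|=|A|$.
  Conversely, if $\rho(X)=|A|$, then $M_{X,\bar X}=L\,M_{A,\bar X}$
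  for some matrix $L$. Restricting this equation to the columns in $B$
  gives $L=M_{X,B}M_{A,B}^{-1}$.
\end{proof}

\begin{lem}\label{lem:inherit}
  If $X$ is $p$-closed and $k$-branched, then $\cl x_p$ is
  $k$-branched for all $x\in X$.
\end{lem}

\begin{proof}
  Let $Z:=\cl x_p\subseteq X$ and $W\subseteq X$. The complement of
  $W\cap Z$ is $\bar W\cup\bar Z$. On the rows in $Z$, the columns in
  $\bar Z$ are spanned by those in $B$, and $B\subseteq\bar W$. Thus
  \[
    \rho(W\cap Z)=\rk(M_{W\cap Z,\bar W})\le\rho(W).
  \]
  By induction on $|W|$, it follows that $W\cap Z$ is empty or
  $k$-branched for every $k$-branched $W\subseteq X$. Now take $W=X$.
\end{proof}

\begin{lem}\label{lem:bases}
  Let the $p$-closed set $X$ be the disjoint union of $X_1$ and $X_2$.
  Then there are bases $p_1,p_2$ such that $X_i$ is $p_i$-closed for
  $i=1,2$ and
  \begin{equation}\label{eq:shared}
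    \text{all entries of $p,p_1,p_2$ lie in $A_1\cup A_2\cup B$.}
  \end{equation}
\end{lem}

\begin{proof}
  The rows of $M_{X_i,\bar{X_i}}$ in $A\cap X_i$ are independent,
  because their restrictions to $B$ are. Extend $A\cap X_i$ to a set
  $A_i\subseteq X_i$ that indexes a basis of the row space. On the
  rows in $X_1$, the columns in $\bar X$ are spanned by those in $B$
  and, since $M$ is symmetric, the columns in $X_2$ are spanned by
  those in $A_2$. Hence
  $\rk(M_{A_1,A_2\cup B})=\rk(M_{A_1,\bar{X_1}})=|A_1|$, and we can
  choose $B_1\subseteq A_2\cup B$ such that $M_{A_1,B_1}$ is
  invertible. Choose $B_2\subseteq A_1\cup B$ likewise, and apply
  Lemma~\ref{lem:rank}.
\end{proof}

\section{Combining Isomorphisms}
\label{sec:combine}

Let $X$ be $p$-closed in $G$, and let $X'$ be $p'$-closed in $G'$. An
\emph{isomorphism} from $(X,p)$ to $(X',p')$ is an isomorphism from
$G[X\cup B]$ to $G'[X'\cup B']$ that maps the tuple $p$ to the tuple
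$p'$. It maps $X$ onto $X'$ and preserves arcs and non-arcs. We
abbreviate $(\cl x_p,p)\cong(\cl{x'}_{p'},p')$ by
$\cl x_p\cong\cl{x'}_{p'}$. A map $f$ \emph{preserves} a pair $xy$ if
$M_{x,y}=M'_{f(x),f(y)}$.

\begin{lem}\label{lem:assemble}
  Let $X$ be $p$-closed and $X'$ be $p'$-closed. If there is a
  bijection $\pi\colon X\to X'$ such that $\cl x_p\cong\cl{\pi(x)}_{p'}$
  for all $x\in X$, then $(X,p)\cong(X',p')$.
\end{lem}

\begin{proof}
  If $X$ is empty, then so are $X'$, $p$, and $p'$, so assume that it
  is not. Partition each of $X$ and $X'$ into \emph{blocks}, where the
  block $[x]$ consists of the vertices that have the same closure as
  $x$. An isomorphism $g$ from $\cl x_p$ to $\cl{x'}_{p'}$ maps
  $\cl y_p$ onto $\cl{g(y)}_{p'}$ for every $y\in\cl x_p$. Therefore
  it maps $[x]$ onto $[x']$.

  Call the isomorphism class of the closure of $x$ the \emph{shape} of
  $x$ and of $[x]$. We have just seen that blocks of equal shape have
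  equal size. By assumption, $X$ and $X'$ have equally many vertices
  of each shape, so they have equally many blocks of each shape. Match
  the blocks accordingly. For each matched pair $[x],[x']$, choose an
  isomorphism from $\cl x_p$ to $\cl{x'}_{p'}$ and restrict it to
  $[x]\cup A\cup B$. All these restrictions map $p$ to $p'$, so their
  union is a colour-preserving bijection $f\colon X\cup B\to X'\cup B'$.
  It preserves all pairs within a block and all pairs that meet
  $A\cup B$. For all $x,y\in X$ we thus have
  \[
    \hat p(x,y)=\hat p'(f(x),f(y))
    \qquad\text{and}\qquad
    |\cl x_p|=|\cl{f(x)}_{p'}|.
  \]

  It remains to consider $x,y$ in different blocks, say with
  $|\cl x_p|\le|\cl y_p|$. Then $y\notin\cl x_p$, for otherwise
  $\cl y_p\subseteq\cl x_p$ and the two closures would be equal. For
  the same reason, $f(y)\notin\cl{f(x)}_{p'}$. So there is no arc from
  $x$ to $y$ and none from $f(x)$ to $f(y)$, and
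  \[
    M_{x,y}=\hat p(x,y)=\hat p'(f(x),f(y))=M'_{f(x),f(y)}.\qedhere
  \]
\end{proof}

\begin{lem}\label{lem:glue}
  Let $p,p_1,p_2$ be bases of $G$ that satisfy \eqref{eq:shared} and
  are mapped to $p',p_1',p_2'$ by a partial isomorphism $h$ from $G$
  to $G'$. Let the $p$-closed set $X$ be the disjoint union of a
  $p_1$-closed set $U_1$ and a $p_2$-closed set $U_2$, and let the
  same hold for $X',U_1',U_2'$ and $p',p_1',p_2'$. If
  $(U_i,p_i)\cong(U_i',p_i')$ for $i=1,2$, then $(X,p)\cong(X',p')$.
\end{lem}

\begin{proof}
  Let $f_1,f_2$ be the two isomorphisms, and let $f$ agree with $f_i$
  on $U_i$ and with $h$ on $B$. This is a colour-preserving bijection
  from $X\cup B$ to $X'\cup B'$. As $f_i$ and $h$ agree on
  $A_i\cup B_i$, the map $f$ agrees with $h$ on
  $S:=A_1\cup A_2\cup B$. By \eqref{eq:shared}, it therefore maps $p$
  to $p'$ and extends both $f_i$. So $f$ preserves the pairs within
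  $U_1$, within $U_2$, and within $S$.

  Now let $x\in U_i$ and $y\in(X\cup B)\setminus U_i$. By
  \eqref{eq:closed},
  \[
    M_{x,y}=M_{x,B_i}\,M_{A_i,B_i}^{-1}\,M_{A_i,y},
  \]
  and the corresponding equation holds in $G'$ for $f(x)\in U_i'$ and
  $f(y)\notin U_i'$. The first two factors are the same in both
  equations, because $f$ extends $f_i$. Hence $f$ preserves $xy$
  provided that it preserves $ay$ for all $a\in A_i$. Since
  $A_i\subseteq S$, this condition holds if $y\in S$. Thus $f$
  preserves all pairs that meet $S$. But then the condition holds for
  every $y$, and $f$ preserves all pairs.
\end{proof}

\section{Types Determine Closures}
\label{sec:induction}

Let $\ell:=3k+3$. In the next two lemmas, each of $G$ and $G'$ is one
of the input graphs, and they may be the same one. For a tuple
$\tup t$ of $G$ of length less than $\ell$, we partition $V$ into
\emph{cells}: $u$ and $v$ are in the same cell if
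$\tup tu\equiv\tup tv$. For $X\subseteq V$, let $X^+$ be the union of
the cells that meet $X$, and let $X^-$ be the union of the cells
contained in $X$.

\begin{lem}\label{lem:round}
  Let $\tup t\equiv\tup t'$ be tuples of $G$ and $G'$ of length at
  most $\ell-2$, and let $\pi\colon V\to V'$ be a bijection with
  $\tup tv\equiv\tup t'\pi(v)$ for all $v$. Let $p$ be a base whose
  entries occur in $\tup t$, and let $p':=\pi(p)$.
  \begin{enumerate}
  \item If $X$ is $p$-closed, then so are $X^+$ and $X^-$.
  \item If $X$ is $p$-closed and a union of cells, then $\pi(X)$ is
    $p'$-closed.
  \item If $x\in\bar B$ occurs in $\tup t$, then $\cl x_p$ is a union
    of cells and $\pi(\cl x_p)=\cl{\pi(x)}_{p'}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By \ref{e1}, each entry of $\tup t$ forms a cell by itself,
  $\pi(\tup t)=\tup t'$, and $p'$ is a base. So in (1) and (2) we only
  have to check that no arc leaves the set in question.

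  (1) Let $u\to_pv$ be an arc from a cell $C$ to a cell $D$. For every
  $u^*\in C$, \ref{e3} yields a $v^*$ with
  $\tup tuv\equiv\tup tu^*v^*$. Then $v^*\in D$ by \ref{e2} and
  $u^*\to_pv^*$ by \ref{e1}. So every vertex of $C$ has an
  out-neighbour in $D$. In the same way, every vertex of $D$ has an
  in-neighbour in $C$. Hence if $C$ meets $X$ then $D$ meets $X$, and
  if $C\subseteq X$ then $D\subseteq X$.

  (2) Let $u\in X$ and $\pi(u)\to_{p'}\pi(v)$. By \ref{e3}, there is a
  $w$ with $\tup tuw\equiv\tup t'\pi(u)\pi(v)$. Then $u\to_pw$, so
  $w\in X$. As $\tup tw\equiv\tup t'\pi(v)\equiv\tup tv$, we also have
  $v\in X$.

  (3) The set $(\cl x_p)^-$ contains $x$ and is $p$-closed by (1), so
  it equals $\cl x_p$. Now (2) gives
  $\cl{\pi(x)}_{p'}\subseteq\pi(\cl x_p)$. The same argument for
  $\tup t',\tup t,\pi^{-1}$ gives the reverse inclusion.
\end{proof}

We come to the induction. Note that if $p$ is a base, $x\notin B$, and
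$px\equiv p'x'$, then by \ref{e1} also $p'$ is a base and
$x'\notin B'$.

\begin{lem}\label{lem:main}
  If $\cl x_p$ is $k$-branched and $px\equiv p'x'$, then
  $\cl x_p\cong\cl{x'}_{p'}$.
\end{lem}

\begin{proof}
  Let $X:=\cl x_p$ and $X':=\cl{x'}_{p'}$. We use induction on $|X|$.
  By Lemma~\ref{lem:rank}, we have $|A|=|B|\le k$. If $X=\{x\}$, then
  $X'=\{x'\}$ by Lemma~\ref{lem:round}(3) with $\tup t=px$, and
  \ref{e1} provides the isomorphism.

  Otherwise, $X$ is the disjoint union of $k$-branched sets $X_1,X_2$.
  Choose $p_1,p_2$ by Lemma~\ref{lem:bases}, and obtain $\tup t$ from
  $px$ by appending the vertices of $(A_1\cup A_2)\setminus A$. By
  \eqref{eq:shared}, this tuple contains all entries of $p_1$ and
  $p_2$, and its length is
  \[
    |A_1|+|A_2|+|B|+1\le 3k+1=\ell-2.
  \]
  By \ref{e3}, we can extend $p'x'$ to a tuple $\tup t'\equiv\tup t$
  and choose a bijection $\pi$ as in Lemma~\ref{lem:round}. Let
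  $p_i':=\pi(p_i)$.

  By Lemma~\ref{lem:round}(3), $X$ is a union of cells and
  $\pi(X)=X'$. A cell in $X$ either meets $X_1$ or is contained in
  $X_2$, and not both. So $X$ is the disjoint union of
  \[
    U_1:=X_1^+\qquad\text{and}\qquad U_2:=X_2^-,
  \]
  and $X'$ is the disjoint union of the sets $U_i':=\pi(U_i)$. By
  Lemma~\ref{lem:round}(1) and (2), $U_i$ is $p_i$-closed and $U_i'$
  is $p_i'$-closed.

  Let $u\in U_i$. The cell of $u$ contains a vertex $y\in X_i$, and
  $p_iu\equiv p_iy\equiv p_i'\pi(u)$ by \ref{e2}. The closure
  $\cl y_{p_i}\subseteq X_i$ is smaller than $X$, and it is
  $k$-branched by Lemma~\ref{lem:inherit}. We apply the induction
  hypothesis to it twice, once within $G$ and once between $G$ and
  $G'$, and get
  \[
    \cl u_{p_i}\cong\cl y_{p_i}\cong\cl{\pi(u)}_{p_i'}.
  \]
  Thus $(U_i,p_i)\cong(U_i',p_i')$ by Lemma~\ref{lem:assemble}.
  Lemma~\ref{lem:glue}, with the partial isomorphism
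  $\tup t\mapsto\tup t'$, yields $(X,p)\cong(X',p')$.
\end{proof}

\begin{theo}\label{theo:types}
  Let $G,G'$ be the input graphs, let $G$ have rank width at most $k$,
  and let $\ell=3k+3$. Then $G\cong G'$ if and only if the empty
  tuples of $G$ and $G'$ have the same type.
\end{theo}

\begin{proof}
  Being related by an isomorphism between the respective graphs is an
  equivalence relation on tuples that satisfies \ref{e1}--\ref{e3}. It
  is therefore contained in $\equiv$, which proves the forward
  direction.

  Conversely, let $p,p'$ be the empty bases of $G,G'$, and suppose
  that $p\equiv p'$. By \ref{e3}, there is a bijection
  $\pi\colon V\to V'$ with $px\equiv p'\pi(x)$ for all $x$. The set
  $V$ is $p$-closed and $k$-branched, so
  $\cl x_p\cong\cl{\pi(x)}_{p'}$ for all $x$ by
  Lemmas~\ref{lem:inherit} and~\ref{lem:main}. As $V'$ is $p'$-closed,
  Lemma~\ref{lem:assemble} shows that $G\cong G'$.
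\end{proof}

\section{Computing All Isomorphisms}
\label{sec:iso}

As in \cite{grosch15}, a nonempty set $\Iso(G,G')$ of isomorphisms is
represented by one of its elements and a generating set of
$\Aut(G')$. Since Theorem~\ref{theo:types} holds for coloured graphs,
a standard reduction (see Mathon~\cite{mat79}) produces this
representation.

\begin{theo}\label{theo:main}
  Let $k\in\mathbb N$ be fixed. For graphs $G,G'$ of rank width at
  most $k$ with at most $n$ vertices, $\Iso(G,G')$ can be computed in
  time $n^{O(k+1)}$.
\end{theo}

\begin{proof}
  By Theorem~\ref{theo:types}, computing the types decides
  isomorphism. It also decides whether a given injective partial map
  $v_j\mapsto w_j$ extends to an isomorphism: add the mark $j$ to the
  colours of $v_j$ and $w_j$, which leaves the rank width unchanged.
  If an extension exists, we find one with at most $n^2$ further
  tests, by choosing the images of the remaining vertices one at a
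  time. Starting from the empty map, we either learn that
  $\Iso(G,G')=\emptyset$ or obtain an element of it.

  Let $V'=\{v_1,\ldots,v_m\}$, and let $\Gamma_i\le\Aut(G')$ be the
  pointwise stabiliser of $v_1,\ldots,v_i$. For all
  $1\le i\le j\le m$, we apply the same procedure to two copies of
  $G'$ and find an element of $\Gamma_{i-1}$ that maps $v_i$ to $v_j$,
  if there is one. The elements found for $i$ represent all cosets of
  $\Gamma_i$ in $\Gamma_{i-1}$. As $\Gamma_m$ is trivial, all of them
  together generate $\Gamma_0=\Aut(G')$. We have made $O(n^4)$ tests,
  each in time $n^{O(k+1)}$.
\end{proof}

\section{Conclusions}

The algorithm computes nothing but types. Decompositions, bases, and
closures occur only in its analysis, and only one of the two graphs
needs to have a decomposition.

In terms of the Weisfeiler-Leman algorithm, Theorem~\ref{theo:types}
gives dimension $3k+2$. This is two less than in \cite{groneu23} and
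one more than the bound obtained by the longer argument
of~\cite{kal26}. Our tuples hold $3k$ vertices for the three bases,
one vertex that generates the current closure, and two for following
an arc. It would be interesting to know whether closures can be used
to lower the coefficient $3$. The method does not address
fixed-parameter tractability, since it examines all tuples of length
$3k+3$.

\end{document}
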